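# A short proof of the dispersive estimate on locally symmetric spaces, in its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fotiadis, Mandouvalos and Marias stated $L^{\tilde q'}\to L^q$ dispersive estimates for the Schrödinger group on $M=\Gamma\backslash G/K$, when $G/K$ has rank one or $G$ is complex, and $\Gamma$ has small critical exponent. We show that these estimates hold if and only if $M$ has positive injectivity radius, a hypothesis missing from the original statement. The proof uses the mean value property of the ground spherical function, a count of matrices, and Hölder's inequality.

## 1. Introduction

Let $G$ be a connected noncompact semisimple Lie group with finite centre. Let $X=G/K$ be its symmetric space, with dimension $n$ and origin $o$. Let $\Gamma\subset G$ be discrete and torsion free, and put $M=\Gamma\backslash X$. With $\rho$ the half sum of the positive roots, counted with multiplicity, set
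$$
\rho_m=\min_{H\in\overline{\mathfrak a^+},\,|H|=1}\rho(H),\qquad
\delta(\Gamma)=\inf\Big\{s>0:\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}<\infty\Big\}.
$$
The injectivity radius is $\operatorname{inj}M=\frac12\inf\{d(x,\gamma x):x\in X,\ 1\ne\gamma\in\Gamma\}$. Put $\nu=3$ if $X$ has rank one, and $\nu=n$ if $G$ is complex.

**Theorem 1.** *Suppose that $X$ has rank one or $G$ is complex, and that $\delta(\Gamma)<\rho_m$. The following are equivalent.*

*(a) $\operatorname{inj}M>0$.*

*(b) For all $q,\tilde q\in(2,\infty]$ there is $C$ such that*
$$
\|e^{it\Delta}\|_{L^{\tilde q'}(M)\to L^q(M)}\le C
\begin{cases}
|t|^{-n\max\{\frac12-\frac1q,\ \frac12-\frac1{\tilde q}\}},&0<|t|<1,\\
|t|^{-\nu/2},&|t|\ge1.
\end{cases}
$$

*(c) The operator $e^{it\Delta}:L^{\tilde q'}(M)\to L^q(M)$ is bounded for one $t$ and one pair $q,\tilde q\in(2,\infty]$.*

### Previous results

The main theorem of Fotiadis, Mandouvalos and Marias [FMM, Theorem 2] asserts (b) on their class $(S_0)$. (We refer throughout to the arXiv version.) This class is defined by the hypotheses of Theorem 1, together with a Kunze–Stein inequality on $M$ from [LM]. Condition (a) is not assumed.

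**As printed, that statement is false.** The class $(S_0)$ contains manifolds with a cusp, on which the norm in (b) is infinite (Section 5). The argument in [FMM] has two gaps:

- The constant in its Proposition 8 depends on the number of terms kept in a series, and hence on the points and the time.
- The $L^1\to L^\infty$ bound in its Theorem 10 omits the sum over $\Gamma$.

Cusps are known to obstruct related estimates; see [B], [AGL, Appendix B] and [HSTZ].

On $X$ itself, the estimates are due to [AP] and [APV] in rank one, and to [AMPVZ] in general rank. Burq, Guillarmou and Hassell [BGH, §1] proved (b) for convex cocompact real hyperbolic manifolds with $\delta(\Gamma)<\rho_m$.

The simplest rigorous method I know for other quotients is Zhang's [Z, §3]. It is written for the wave equation, with $\Gamma$ convex cocompact and $X$ of rank one. It bounds the Poincaré series by projecting to the convex core, derives a Kunze–Stein inequality from the spherical unitary dual and the bottom of the spectrum, and applies bilinear interpolation.

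### What is new

Theorem 1 gives the full conclusion of [FMM], with all exponents and both decay rates, on every manifold of $(S_0)$ for which that conclusion is true. The Kunze–Stein hypothesis is dropped. The group $\Gamma$ need not be convex cocompact, or even finitely generated.

The proof treats both families of spaces at once. It needs no Kunze–Stein theorem, no unitary dual, no information on the spectrum of $M$, and no bilinear interpolation. There are two steps.

1. Section 3 shows that the periodization of a power $a<1$ of the ground spherical function is bounded. This appears to be new in this generality. It can be skipped when a Poincaré series of exponent less than $\rho_m$ is known to be uniformly bounded, as in [BGH] and [Z].
2. Section 4 deduces (b) from this bound. One use of Hölder's inequality replaces the Kunze–Stein argument and the separate $L^q$ kernel estimates.

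Constants may depend on $G$, $\Gamma$ and the exponents, but never on points or times.

## 2. Classical facts

### The ground spherical function

Let $\varphi_0$ be the spherical function of index $0$, and put $\phi(g_1o,g_2o)=\varphi_0(g_2^{-1}g_1)$. This kernel is symmetric and $G$-invariant, and $0<\phi\le1$. We use three standard properties [GV, Chapters 1, 3 and §4.6]:
$$
e^{-\rho(H)}\le\phi(o,e^Ho)\le C(1+|H|)^Ce^{-\rho(H)}\qquad(H\in\overline{\mathfrak a^+}),\tag{1}
$$
$$
\phi(x,y')\le C\phi(x,y)\qquad\text{if } d(y,y')\le1,\tag{2}
$$
$$
\int_K\phi(ky,z)\,dk=\phi(o,y)\,\phi(o,z).\tag{3}
$$

The volume density in polar coordinates is $O(e^{2\rho(H)})$. So (1) shows that $c_b=\int_X\phi(o,y)^{b+1}dy$ is finite for every $b>1$. Moving $x$ to $o$ and averaging over $K$, we obtain from (3)
$$
\int_X\phi(x,y)^b\,\phi(y,z)\,dy=c_b\,\phi(x,z)\qquad(b>1).\tag{4}
$$

Define symmetric kernels on $M$ by
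$$
\Phi_s(x,y)=\sum_{\gamma\in\Gamma}\phi(x,\gamma y)^s .
$$
They decrease as $s$ increases. By (1), $\Phi_s$ is locally bounded when $s\rho_m>\delta(\Gamma)$.

### The heat kernel

Let $h_\tau$ be the kernel of $e^{\tau\Delta}$ on $X$. Put $\Psi(\tau)=|\tau|^{-n/2}$ for $|\tau|<1$, and $\Psi(\tau)=|\tau|^{-\nu/2}$ for $|\tau|\ge1$. For every $s\in(0,1)$,
$$
|h_\tau(x,y)|\le C_s\,\Psi(\tau)\,\phi(x,y)^s\,\big|e^{-d(x,y)^2/4\tau}\big|
\qquad(\operatorname{Re}\tau\ge0,\ \tau\neq0).\tag{5}
$$
For complex $G$ this is immediate from Gangolli's formula [G],
$$
h_\tau(x,y)=(4\pi\tau)^{-n/2}e^{-|\rho|^2\tau}\phi(x,y)\,e^{-d(x,y)^2/4\tau}.
$$
In rank one, (5) is a weak form of [APV, Proposition 3.1], which [FMM] also quotes. The appendix gives a short derivation from the explicit formula for $h_\tau$.

For $\tau>0$, the heat kernel of $M$ is $\sum_\gamma h_\tau(x,\gamma y)$. If $\delta(\Gamma)<\rho_m$, this series is the kernel of $e^{\tau\Delta}$ on $M$ for all $\tau$ in (5). Indeed, test both operators against two functions in $C_c(M)$. By the spectral theorem, (5) and dominated convergence, both results are holomorphic in $\operatorname{Re}\tau>0$ and continuous up to $i\mathbb R\setminus\{0\}$. They agree for $\tau>0$, hence everywhere. In particular, for $0<s<1$,
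$$
|e^{it\Delta}f(x)|\le C_s\,\Psi(t)\int_M\Phi_s(x,y)\,|f(y)|\,dy .\tag{6}
$$

## 3. A uniform bound

**Proposition 2.** *If $\delta(\Gamma)<\rho_m$ and $\operatorname{inj}M>0$, then $\Phi_a$ is bounded on $M\times M$ for some $a\in(0,1)$.*

We will find weights $w_\gamma$ such that $\sum\phi(x,\gamma y)^bw_\gamma^\eta$ and $\sum w_\gamma^{-L}$ are both uniformly bounded, and then apply Hölder's inequality. The weights are matrix norms in bases adapted to $x$ and $y$. The construction is in the spirit of the adapted norms of Rota and Strang [RS], and the bases are chosen as in Auerbach's lemma.

*Proof.* Let $G$ act on its Lie algebra $\mathfrak g$, of real dimension $N$, by the adjoint representation. Give $\mathfrak g$ the Euclidean norm defined by the Killing form and the Cartan involution. For $g\in Ke^HK$ we have $\log\|g\|=\max_\alpha\alpha(H)$, the maximum being over the roots. Hence
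$$
C^{-1}d(o,go)\le\log\|g\|\le C\,d(o,go).\tag{7}
$$

**Step 1: a mean value inequality.** By (1), (7) and $\delta(\Gamma)<\rho_m$, we can fix $\eta>0$ so small that
$$
p_x(v)=\sum_{g\in\Gamma}\phi(gx,o)\,|gv|^\eta\qquad(x\in X,\ v\in\mathfrak g)
$$
converges locally uniformly. Each $p_x$ is continuous, positive away from $0$, and homogeneous of degree $\eta$. Reindexing the sum gives $p_{\gamma y}(v)=p_y(\gamma^{-1}v)$ for $\gamma\in\Gamma$.

Let $b>1$. The balls of radius $\min(1,\operatorname{inj}M)$ about the points $\gamma y$ are disjoint and have equal volume. So (2) and (4) give
$$
\sum_{\gamma}\phi(x,\gamma y)^b\,\phi(\gamma y,z)\le C_b\,\phi(x,z).
$$
Take $z=g^{-1}o$, multiply by $|gv|^\eta$, and sum over $g\in\Gamma$. This gives the first of the inequalities
$$
\sum_\gamma\phi(x,\gamma y)^b\,p_y(\gamma^{-1}v)\le C_b\,p_x(v),\qquad
\sum_\gamma\phi(x,\gamma y)^b\,p_x(\gamma v)\le C_b\,p_y(v).\tag{8}
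$$
The second follows by exchanging $x$ with $y$ and $\gamma$ with $\gamma^{-1}$.

**Step 2: the weights.** For each $x$, choose a basis $e^x_1,\dots,e^x_N$ in the compact set $\{p_x\le1\}$ that maximizes $|\det(e^x_1,\dots,e^x_N)|$. Replacing $e_i^x$ by $v=\sum_jv_je^x_j$ multiplies the determinant by $v_i$. So $|v_i|\le1$ when $p_x(v)=1$, and by homogeneity
$$
|v_i|^\eta\le p_x(v)\qquad\text{for all }v\in\mathfrak g.\tag{9}
$$

Fix $x$ and $y$. Let $A_\gamma$ be the matrix of $\gamma$ from the basis $(e_j^y)$ to the basis $(e^x_i)$. Using Euclidean operator norms, put
$$
w_\gamma=\max\{\|A_\gamma\|,\|A_\gamma^{-1}\|\}\ge1 .
$$
Applying (9) to the columns of these two matrices gives
$$
w_\gamma^\eta\le N^\eta\sum_j\big(p_x(\gamma e_j^y)+p_y(\gamma^{-1}e_j^x)\big).
$$
Since $p_x(e^x_j)\le1$ and $p_y(e^y_j)\le1$, the inequalities (8) yield
$$
\sum_\gamma\phi(x,\gamma y)^b\,w_\gamma^\eta\le 2N^{1+\eta}C_b\qquad\text{for every }b>1.\tag{10}
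$$

**Step 3: counting matrices.** We first show that there is $\kappa>0$ such that every $\gamma\ne1$ in $\Gamma$ has an eigenvalue of modulus at least $1+\kappa$.

Put $\ell(g)=\inf_zd(z,gz)$. If $z'$ is the midpoint of $[z,gz]$, nonpositive curvature gives $d(z',gz')\le\frac12d(z,g^2z)$. Thus $\ell(g^2)\ge2\ell(g)$, and by (7),
$$
2\operatorname{inj}M\le\ell(\gamma)\le2^{-j}\ell(\gamma^{2^j})\le C\,2^{-j}\log\|\gamma^{2^j}\|.
$$
Letting $j\to\infty$ and using the spectral radius formula gives the required $\kappa$.

For $\gamma\neq\gamma'$, the matrix $A_\gamma^{-1}A_{\gamma'}$ represents $\gamma^{-1}\gamma'$ in the basis $(e^y_j)$. Therefore
$$
\kappa\le\|A_\gamma^{-1}A_{\gamma'}-I\|\le w_\gamma\,\|A_{\gamma'}-A_\gamma\|.
$$
So the matrices $A_\gamma$ with $w_\gamma\le T$ are $\kappa/T$-separated. They lie in a ball of radius $T$ in a normed space of dimension $N^2$. Comparing volumes, there are at most $(1+2T^2/\kappa)^{N^2}$ of them. With $L=2N^2+1$, a dyadic summation gives
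$$
\sum_\gamma w_\gamma^{-L}\le C.\tag{11}
$$

**Step 4: Hölder's inequality.** Let $\theta=L/(L+\eta)<1$, so that $\theta\eta=(1-\theta)L$. Since $\theta$ does not depend on $b$, we can choose $b>1$ with $a=\theta b<1$. By (10) and (11),
$$
\Phi_a(x,y)\le\Big(\sum_\gamma\phi(x,\gamma y)^bw_\gamma^\eta\Big)^{\theta}\Big(\sum_\gamma w_\gamma^{-L}\Big)^{1-\theta}\le C,
$$
with $C$ independent of $x$ and $y$. ∎

## 4. The dispersive estimate

**Lemma 3.** *Suppose that $\Phi_a$ is bounded for some $a\in(0,1)$, and let $q,\tilde q\in(2,\infty]$. Then, for some $s\in(0,1)$, the operator with kernel $\Phi_s$ is bounded from $L^{\tilde q'}(M)$ to $L^q(M)$.*

*Proof.* Call a triple $(s,\lambda,\mu)$ of positive numbers *good* if
$$
\iint_{M\times M}\sum_\gamma\phi(x,\gamma y)^s\,f_1(x)^\lambda f_2(y)^\mu\,dx\,dy
$$
is bounded uniformly over all probability densities $f_1,f_2$ on $M$. By Hölder's inequality, the good triples form a convex set. By duality, we need a good triple $(s,1/q',1/\tilde q')$ with $s<1$.

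Let $b>1$. Replacing $z$ by $\gamma z$ in (4) and summing over $\Gamma$ gives
$$
\int_M\Phi_b(x,y)\,\Phi_1(y,z)\,dy=c_b\,\Phi_1(x,z).\tag{12}
$$
The following triples are good.

- $(a,1,1)$ and $(b,1,1)$, because $\Phi_b\le\Phi_1\le\Phi_a\le C$.
- $(b,1,\frac12)$ and $(b,\frac12,1)$, by Cauchy–Schwarz. Indeed, (12) gives $\int_M\Phi_b(x,y)^2dy\le c_b\Phi_1(x,x)\le C$.
- $(b,\frac12,\frac12)$, by Schur's test. Explicitly, put $\psi=\Phi_1(\cdot,o)$, integrate the inequality
$$
2\sqrt{f_1(x)f_2(y)}\le f_1(x)\frac{\psi(y)}{\psi(x)}+f_2(y)\frac{\psi(x)}{\psi(y)}
$$
against $\Phi_b$, and use (12).

By convexity, $(b,\lambda,\mu)$ is good for all $b>1$ and all $\lambda,\mu\in[\frac12,1]$.

Both $1/q'$ and $1/\tilde q'$ lie in $(\frac12,1]$. So for a small $\varepsilon>0$ we can write
$$
(1/q',1/\tilde q')=\varepsilon(1,1)+(1-\varepsilon)(\lambda,\mu),\qquad \lambda,\mu\in[\tfrac12,1].
$$
Then $(s,1/q',1/\tilde q')$ is good for $s=\varepsilon a+(1-\varepsilon)b$, and $s<1$ when $b$ is close to $1$. ∎

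**Proof of (a) ⇒ (b).** Proposition 2, Lemma 3 and (6) give
$$
\|e^{it\Delta}\|_{L^{\tilde q'}\to L^q}\le C\,\Psi(t)\qquad\text{for all }q,\tilde q\in(2,\infty],\ t\ne0.\tag{13}
$$
This is (b) for $|t|\ge1$.

For $0<|t|<1$ we interpolate with unitarity, as in [AP]. By duality we may assume $q\le\tilde q$. Put $\theta=1-2/\tilde q$, and define $r$ by $1/q=1/\tilde q+\theta/r$. Then $r\in(2,\infty]$. The operator $e^{it\Delta}$ has norm $1$ on $L^2$, and by (13) it has norm at most $C|t|^{-n/2}$ from $L^1$ to $L^r$. The Riesz–Thorin theorem gives
$$
\|e^{it\Delta}\|_{L^{\tilde q'}\to L^q}\le C|t|^{-n\theta/2}=C|t|^{-n(\frac12-\frac1{\tilde q})}.\qquad∎
$$

## 5. The injectivity radius must be positive

Clearly (b) implies (c), so one implication remains.

**Proof of (c) ⇒ (a).** The Gaussian factor in (5) makes $h_{1-it}(o,\cdot)$ integrable on $X$. Hence $e^{(1-it)\Delta}$ is bounded on $L^q(M)$. By (c), the heat operator $e^{\Delta}=e^{(1-it)\Delta}e^{it\Delta}$ is then bounded from $L^{\tilde q'}(M)$ to $L^q(M)$.

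Let $B\subset M$ be the image of a ball $B_X(x,1)$. Since $h_1$ is positive and continuous, $e^\Delta\mathbf 1_B\ge c$ on $B$, with $c>0$ independent of $x$. Thus $c|B|^{1/q}\le C|B|^{1/\tilde q'}$. As $1/\tilde q'>1/q$, it follows that $|B|\ge c'>0$, uniformly in $x$.

Suppose that $\gamma\ne1$ and $d(x,\gamma x)\le1/j$ for a positive integer $j$. For each $z\in B_X(x,1)$, the points $\gamma z,\dots,\gamma^jz$ lie in $B_X(x,2)$. They are distinct, because $\Gamma$ is torsion free and acts freely. Hence
$$
jc'\le j|B|\le|B_X(o,2)|.
$$
This bounds $j$, so $\operatorname{inj}M>0$. Theorem 1 is proved. ∎

**A counterexample to the printed statement.** Take $G=SL_2(\mathbb C)$, which is complex and has rank one. Then $X$ is hyperbolic $3$-space, and $\rho_m=1$ in curvature $-1$. Let $\Gamma$ be generated by the translation $\gamma:z\mapsto z+1$.

Since $d(o,\gamma^jo)=2\log|j|+O(1)$ for $j\neq0$, we have $\delta(\Gamma)=\frac12<\rho_m$. But $d(x,\gamma x)\to0$ as the height of $x$ in the upper half space tends to infinity. So $\operatorname{inj}M=0$, and every norm in (b) is infinite.

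This $M$ belongs to $(S_0)$. It is one of the amenable examples listed in [FMM, §1.1], and we can also check their Kunze–Stein condition directly. The averaging operator $T_gf(xK)=\int_Kf(xkgK)\,dk$ is a contraction on $L^1(M)$ and $L^\infty(M)$. By (3), both $T_g$ and its adjoint multiply the positive function $\Phi_1(\cdot,o)$ by $\varphi_0(g)$. Schur's test and the Riesz–Thorin theorem give
$$
\|T_g\|_{L^p\to L^p}\le\varphi_0(g)^{2\min(1/p,\,1/p')}.
$$
Integrating in $g$ against the modulus of a $K$-bi-invariant kernel gives their condition. It is therefore automatic whenever $\delta(\Gamma)<\rho_m$.

## Appendix: the bound (5) in rank one

We follow the method of [AP, APV], which shortens because (5) allows a small exponential loss.

Normalize the minimum of the sectional curvature to be $-1$. Let $(m,k)=(0,n-1)$ for real hyperbolic space, and let $(m,k)=(m_\alpha,m_{2\alpha})$ be the root multiplicities otherwise. Then $m$ is even, $n=m+k+1$ and $\rho=m/4+k/2$. Put $r=d(x,y)$, $u=\cosh r$, and
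$$
D_1=-\frac{\partial_r}{\sinh r}=-\partial_u,\qquad D_2=-\frac{\partial_r}{\sinh(r/2)},\qquad F_j(u)=D_1^jD_2^{m/2}e^{-r^2/4\tau}.
$$
The classical inversion formula for the Abel transform (see [APV, §§2–3]) gives $h_\tau=c\,\tau^{-1/2}e^{-\rho^2\tau}I$, where
$$
I=F_{k/2}(u)\quad(k\text{ even}),\qquad I=\int_0^\infty F_{(k+1)/2}(u+v)\,\frac{dv}{\sqrt v}\quad(k\text{ odd}).
$$
Let $\varepsilon=(1-s)\rho$ and $E(u)=|e^{-r^2/4\tau}|$. Note that $E$ is nonincreasing. By (1), it suffices to prove
$$
|I|\le C\,E(u)\,u^{\varepsilon-\rho}
\begin{cases}|\tau|^{-(n-1)/2},&|\tau|<1,\\ |\tau|^{-1},&|\tau|\ge1.\end{cases}\tag{14}
$$

For $i+j\ge1$ we have $D_1^jD_2^i(r^2)=O\big((1+r)u^{-j-i/2}\big)$. Near $r=0$ this holds because $D_1$ and $D_2$ preserve smooth even functions. For $r\ge1$ it holds because all derivatives of $1/\sinh r$ are $O(e^{-r})$. The chain rule now gives
$$
|F_j(u)|\le C\,E(u)\,u^{\varepsilon-j-m/4}
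\begin{cases}|\tau|^{-j-m/2},&|\tau|<1,\\ |\tau|^{-1},&|\tau|\ge1,\ j+m/2\ge1.\end{cases}
$$
This is (14) when $k$ is even. When $k$ is odd and $|\tau|\ge1$, it gives (14) by direct integration.

Finally, let $k$ be odd and $|\tau|<1$, and split the integral at $v=|\tau|u$. The first part is at most
$$
C\,E(u)\,|\tau|^{-n/2}u^{\varepsilon-\rho-1/2}(|\tau|u)^{1/2}.
$$
In the second part, integrate by parts using $F_j=-F_{j-1}'$, and substitute $v=u\sigma$. The result is at most
$$
C\,E(u)\,|\tau|^{1-n/2}u^{\varepsilon-\rho}\Big(|\tau|^{-1/2}+\int_{|\tau|}^\infty(1+\sigma)^{\varepsilon-\rho+1/2}\sigma^{-3/2}\,d\sigma\Big).
$$
Since $\varepsilon<\rho$, the bracket is $O(|\tau|^{-1/2})$. Both parts therefore satisfy (14). ∎
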